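# The trapdoor channel with delayed feedback over an arbitrary alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the K-colour trapdoor channel with feedback delayed by two uses has capacity log((K+1)/2) for every K ≥ 2, and that no other delay has this capacity. The formula was known only for K = 2. For every delay, and without feedback, we determine the capacity up to o(1/K). For Blackwell's binary channel we lower the best upper bound on the capacity without feedback from 0.5765 to 0.57575.

## 1. Known and new results

A box holds one ball, of colour S₀ ∈ {1,…,K}. At time t the sender adds a ball of colour X_t. A fair coin B_t decides which of the two balls is output as Y_t. The other stays as S_t.

With feedback delay d, the input X_t may depend on the message and on Y^{t−d}. Write C_d(K) for the capacity in bits, where d = ∞ means no feedback. Clearly C_d(K) is nonincreasing in d.

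**Previous results.** For K = 2:

- C₁(2) = log((1+√5)/2), by Permuter, Cuff, Van Roy and Weissman [1].
- C₂(2) = log(3/2), by Huleihel, Sabag, Permuter and Kostina [2].
- 0.572 ≤ C_∞(2) ≤ log(3/2). The lower bound is from [3] and the upper bound from [4].
- Numerical optimization in [2] gives C₃(2) ≤ 0.5782 and C_∞(2) ≤ C₄(2) ≤ 0.5765.

Chen and Sakai [5, Table I] list these bounds on C_∞(2) as current in November 2026. They determine the order of the capacity when the box stores many balls. I know of no exact capacity result for one stored ball and K ≥ 3.

**Theorem 1.** For every K ≥ 2,
$$C_1(K)>C_2(K)=\log\frac{K+1}{2}>C_3(K).$$

**Theorem 2.** As K → ∞,
$$C_d(K)=\log\frac{K+\kappa_d+o(1)}{2},\qquad
\kappa_d=\begin{cases}3\cdot2^{2/3}-2=2.7622\ldots,&d=1,\\ 1,&d=2,3,\\ \frac{21}{5}\left(\frac56\right)^{2/7}-3=0.9868\ldots,&4\le d\le\infty.\end{cases}$$

**Theorem 3.** C₄(2) < 0.5761, and C_∞(2) ≤ C₇(2) < 0.57575.

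The exact value of C_∞(2) remains open. Our converses build on the test-distribution method of [2, 4], where the binary case of the chain M below appears. We replace the Bellman equations used there by linear relations between output probabilities.

## 2. Preliminaries

In a *delay-d strategy*, X_t is a function of (W, Y^{t−d}), where W is independent of the coins. We allow S₀ to be a function of W. Since W and Y^{t−1} determine S_{t−1} and X_t,
$$J_n:=I(W;Y^n)=H(Y^n)-\sum_{t=1}^nP(Y_t\ne S_t).\tag{1}$$

**Lemma 4.** C_d(K) = lim n⁻¹ sup J_n, with the supremum over delay-d strategies.

*Proof.* Fano's inequality gives C_d ≤ liminf n⁻¹ sup J_n.

Conversely, fix a strategy of length n. Conditioning on the best value of S₀ costs at most log K. Relabel that value as colour 1. Form blocks consisting of n uses governed by a code tree, followed by m inputs of colour 1.

Treating trees as input letters gives a finite-state channel without feedback. From any state and under any input, its next state is 1 with probability at least 1−2^{−m}. It is therefore indecomposable, and its capacity is the limit of the normalized maximal mutual information, from any initial state [6, §§4.6, 5.9].

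Choose the trees independently according to the strategy. Conditioning on the state at the start of a block costs at most log K per block. Hence
$$C_d\ge\frac{(1-2^{-m})J_n-2\log K}{n+m}.$$
Let n → ∞ and then m → ∞. ∎

We use two tools repeatedly.

**Swapping.** Flipping B_t exchanges Y_t and S_t. It changes neither the earlier outputs nor any input X_j with j < t+d.

**Stationary limits.** Given strategies of lengths n → ∞, shift (X,Y,S) by a uniformly random time. Pass to a subsequence along which all finite-dimensional laws converge. The limit is stationary. It inherits every linear equality or inequality between finite-window probabilities that holds at all times.

## 3. Proof of Theorem 1

Let δ be the Kronecker delta, and define the Markov kernel
$$M(a\mid \ell)=\frac{1+\delta_{a\ell}}{K+1}.$$

### 3.1 An identity for d ≥ 2

Let E be an event determined by Y^{t−1}. The output Y_{t+1} is S_t or X_{t+1} with equal probability. Swapping gives P(E, Y_t=X_{t+1}=a) = P(E, S_t=X_{t+1}=a). Hence
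$$2P(E,Y_t=Y_{t+1}=a)=P(E,Y_t=S_t=a)+P(E,Y_{t+1}=S_{t+1}=a).\tag{2}$$
Take E to be the whole space, sum over a and t, and use (1):
$$J_n=H(Y^n)-\sum_{t<n}P(Y_t\ne Y_{t+1})+O(1).\tag{3}$$
Let M_n be the law of n steps of the stationary M-chain. Since −log M(a|ℓ) = log((K+1)/2) + 1{a≠ℓ},
$$J_n=n\log\frac{K+1}{2}-D(P_{Y^n}\Vert M_n)+O(1).\tag{4}$$
Thus C₂ ≤ log((K+1)/2), with equality if some delay-2 strategy produces the M-chain.

### 3.2 An urn encoder for d = 2

When choosing X_{t+1}, the sender knows ℓ = Y_{t−1} and the unordered pair {a,b} = {S_{t−1},X_t} = {Y_t,S_t}. It sends x with probability
$$\frac{1+\delta_{xa}+\delta_{xb}-\delta_{x\ell}}{K+1}.$$
Equivalently, it takes one ball of each colour, adds copies of the two balls in the box, removes a ball of colour ℓ, and draws.

Define the Pólya law
$$\pi_\ell(a,b)=\frac{(1+\delta_{a\ell})(1+\delta_{b\ell}+\delta_{ab})}{(K+1)(K+2)}.$$
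It is symmetric in a and b, and its marginal is M(·|ℓ). Set Y₀ = 1 and draw (S₀,X₁) from π₁. We claim that, given Y^{t−1} with Y_{t−1} = ℓ, the pair (Y_t,S_t) has law π_ℓ.

Assume this at time t, condition also on Y_t = a, and put u_b = 1+δ_{ab}. Then (S_t,X_{t+1}) has law
$$\nu(b,x)=\frac{(u_b+\delta_{b\ell})(u_x+\delta_{xb}-\delta_{x\ell})}{(K+1)(K+2)}.$$
The next coin symmetrizes ν. For b ≠ x, the symmetrized numerator is
$$u_bu_x-\delta_{b\ell}\delta_{x\ell}=u_bu_x.$$
For b = x it is
$$(u_b+\delta_{b\ell})(u_b+1-\delta_{b\ell})=u_b(u_b+1).$$
These are the numerators of π_a(b,x), which proves the claim. So Y is the M-chain and C₂ = log((K+1)/2).

### 3.3 Delay three is strictly worse

Suppose C₃ = C₂, and let P be a stationary limit of asymptotically optimal delay-3 strategies. By (4), the chain rule and Pinsker's inequality, Y is the M-chain under P. Let P* be a stationary limit of the urn encoder.

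Fix a colour a and an output word. Let E_j be the event that the word ends at time −1−j, and put
$$A=\{Y_0=S_0=a\},\qquad \varepsilon_j=P(E_j\cap A)-P^*(E_j\cap A).$$
Both laws satisfy (2) and have the same output law, so ε_j + ε_{j+1} = 0. Therefore
$$|\varepsilon_0|=\Big|\frac1n\sum_{j<n}(-1)^j\varepsilon_j\Big|\le2\,\mathbb E\Big|\frac1n\sum_{j<n}(-1)^j1_{E_j}\Big|.$$
The right side tends to zero, because covariances in the M-chain decay geometrically. Thus ε₀ = 0. For b ≠ a we have π_a(a,a) = 3π_b(a,a), so
$$P(Y_{-2}=b,Y_{-1}=a,A)=3P(Y_{-2}=a,Y_{-1}=b,A)>0.\tag{5}$$

Now take any delay-3 strategy and consider the event
$$F=\big\{\{S_{t-1},X_t\}=\{a,b\},\ X_{t+1}=X_{t+2}=a\big\}.$$
It is independent of (B_t,B_{t+1}).

- The event {Y_t=b, Y_{t+1}=Y_{t+2}=S_{t+2}=a} equals F ∩ {Y_t=b}. It has probability P(F)/2.
- The event F ∩ {Y_t=a, Y_{t+1}=b} has probability P(F)/4 and forces Y_{t+2}=S_{t+2}=a.

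So the probability on the left of (5) is at most twice the probability on the right. This contradicts (5).

### 3.4 Delay one is strictly better

Let **e**_c be the standard basis vectors, and put
$$\Lambda_\ell=\sum_{c\ne\ell}(\mathbf e_c-\mathbf e_\ell)(\mathbf e_c-\mathbf e_\ell)^{T},\qquad \pi'_\ell=\pi_\ell+\varepsilon\Lambda_\ell .$$
For small ε > 0, π′_ℓ is a symmetric law with marginal M(·|ℓ). Given ℓ and a, set v = Λ_ℓ**e**_a/M(a|ℓ) and
$$\nu'=\nu+\varepsilon(\Lambda_a+v\mathbf e_a^T-\mathbf e_av^T).$$
The symmetric part of ν′ is π′_a, and its row sums are π′_ℓ(a,·)/M(a|ℓ).

The only zero entries of ν are (b,ℓ) with a ≠ ℓ and b ≠ ℓ. There ν′ equals Kε if b = a, and 0 otherwise. So ν′ ≥ 0 for small ε.

A delay-1 sender knows ℓ, a and S_t, so it can give (S_t,X_{t+1}) the law ν′. The induction of §3.2 then holds with π′ in place of π. The output is still the M-chain, while P(Y_t=S_t) increases by 2(K−1)ε. By (1), C₁ > C₂. ∎

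## 4. Proof of Theorem 2

In this section information is in nats. Put τ = (5/6)^{2/7} and define:

| delay | f₀ | f₁ | f₂ | f₃ |
|---|---|---|---|---|
| 1 | 2^{8/3} | 2^{5/3} | 2^{2/3} | 1 |
| 2, 3 | 2 | 2 | 1 | 1 |
| ≥ 4 | 2τ | 2τ | 6τ/5 | τ |

Set f_k = 1 for k ≥ 4. In every row,
$$\sum_{k=1}^3(f_k-1)=\kappa_d,\qquad\sum_{k=1}^3f_k\ln f_k=f_0\ln2.\tag{6}$$
For every strategy and all s < t,
$$P(Y_s=Y_t)=P(Y_s=S_t)=\tfrac12P(Y_s=S_{t-1})+\tfrac12P(Y_s=X_t).\tag{7}$$

### 4.1 Converse

Take a stationary limit of asymptotically optimal strategies. Put p₀ = P(Y₀=S₀), and for k ≥ 1 put p_k = P(Y₀=Y_k) and q_k = P(Y₀=X_k). By (7), q_k = 2p_k − p_{k−1}. We claim that
$$p_0\ln2\le\sum_{k=1}^3p_k\ln f_k.\tag{8}$$

- For d = 1, the inequalities q₁,q₂ ≥ 0 give (5p₁+2p₂)/3 ≥ 2p₁ ≥ p₀.
- For d ≥ 2, (2) gives p₀ = p₁. This settles d = 2, 3.
- For d ≥ 4, X_t depends on neither B_{t−2} nor B_{t−3}. Hence P(Y_{t−2}=X_t) ≥ ½P(S_{t−3}=X_t) = ½P(Y_{t−3}=X_t). So 2q₂ − q₃ = 5p₂ − 2p₁ − 2p₃ ≥ 0. The right side of (8) minus the left side is this quantity times (1/7)ln(6/5).

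Give the t-th symbol of a word y the weight ∏_{k≤3} f_k^{1{y_t=y_{t−k}}}, and give a word the product of its symbol weights. Let Z_n be the total weight of all words of length n. By (1), (8) and Gibbs' inequality,
$$C_d\le\limsup_n n^{-1}\ln Z_n-\ln2.$$

Let F bound all symbol weights. If the last three symbols are a,b,c, in that order, put ψ = 2 when b = c, put ψ = 1 when b ≠ c and a ∈ {b,c}, and put ψ = 0 otherwise. Let r = 1+4Fψ/K. Appending a colour outside {a,b,c} has weight 1 and changes ψ to max(ψ−1,0).

Sum, over the next symbol, its weight times the new value of r. If ψ = 0, the sum is at most
$$K-3+(f_1+f_2+f_3)(1+8F/K)=K+\kappa_d+O(1/K).$$
If ψ ≥ 1 and K ≥ 24F, it is at most Kr − 4F + 3F(1+8F/K) ≤ Kr. Iterating gives
$$\limsup_n Z_n^{1/n}\le K+\kappa_d+O(1/K),$$
which proves the converse.

### 4.2 Achievability

Put φ(x) = x ln x − x + 1 ≥ 0.

**Lemma 5.** Fix L and c. Suppose the law of V ∈ {1,…,K}^L is invariant under permutations of the colours, and all its probabilities are at most cK^{−L}. Then, uniformly over such laws,
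$$L\ln K-H(V)=\frac1K\sum_{i<j}\varphi\big(K\,P(V_i=V_j)\big)+o(1/K).$$

*Proof.* The left side is the uniform average of φ(h), where the density h = K^L P is bounded and depends only on the pattern of equalities.

Patterns with at most L−2 colours have uniform measure O(K^{−2}). The pattern whose only equality is V_i = V_j has uniform measure 1/K + O(K^{−2}), and on it h = K·P(V_i=V_j) + O(1/K). On the pattern with no equalities, h = 1+O(1/K), so φ(h) = O(K^{−2}). Uniform continuity of φ on bounded intervals finishes the proof. ∎

**The strategies.** Let S₀, X₁,…,X₄ be independent and uniform. At each later time t, assign weights to at most four *reference balls*:

| delay | reference balls | weights |
|---|---|---|
| 1 | S_{t−1}, Y_{t−1}, Y_{t−2}, Y_{t−3} | f₀, 0, 0, 2−f₂ |
| 2, 3 | X_{t−1}, Y_{t−2}, S_{t−2} | 4, 0, 0 |
| ≥ 4 | X_{t−1}, X_{t−2}, X_{t−3}, X_{t−4} | 18τ/5, 0, 13τ/5−2, 3−2τ |

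All other earlier balls have weight 1. Choose X_t = x with probability proportional to the product of the weights of the balls of colour x. All weights are nonnegative. The second row needs only the unordered pair {Y_{t−2},S_{t−2}}, which the sender knows from Y^{t−3}. The third row uses no feedback.

Let Γ be the sum of φ over the reference weights, and let Φ = Σ_{k≥1} φ(f_k).

Condition on all the coins. This fixes the identities of the reference balls. Given the earlier balls, each new colour has probability O(1/K). So any bounded set of distinct balls has distinct colours with probability 1−O(1/K). It follows that, uniformly in t ≥ 5 and in the coins:

(a) X_t matches the colour of an earlier ball of weight g with probability g/K + O(K^{−2});

(b) the entropy of X_t given the earlier balls is ln K − Γ/K + O(K^{−2}).

Also, Lemma 5 applies to any L consecutive outputs, conditioned on any set of coins.

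**Pair probabilities.** Let ξ₀ be the expected weight at time t of the ball S_{t−1}, and let ξ_k be that of Y_{t−k}. The three strategies give, respectively,
$$(\xi_0,\dots,\xi_4)=(f_0,0,0,2-f_2,1),\quad(2,2,0,1,1),\quad\big(2\tau,2\tau,\tfrac{2\tau}5,\tfrac{4\tau}5,2-\tau\big),$$
with ξ_k = 1 for k ≥ 5. For the third strategy, use that each of the balls Y_s and S_s is X_{s−j} with probability 2^{−j−1}.

In each case f₀ = ξ₀ and f_k = (f_{k−1}+ξ_k)/2. By (a) and (7), for s ≥ 10,
$$P(Y_s=S_s)=\frac{f_0}K+O(K^{-2}),\qquad P(Y_s=Y_{s+k})=\frac{f_k}K+O(K^{-2}).\tag{9}$$

**Output entropy.** Let T be a block of L consecutive times after time 10. Lemma 5 and (9) give
$$H(Y_T)\ge L\ln K-L\Phi/K-o(1/K).$$

Now condition on the coins B_T. Call t ∈ T *good* if it is not among the first four times of T, and the ball left at the end of T entered after time t. The second condition fails with probability 2^{−(max T−t)}. So the expected number of good times is at least L−6.

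At a good time, X_t and its reference balls are all output during T, at positions determined by B_T. Different times give different pairs of balls. By (a), Lemma 5 and φ ≥ 0,
$$H(Y_T\mid B_T)\le L\ln K-(L-6)\Gamma/K+o(1/K).$$
Hence I(B_T;Y_T) ≥ ((L−6)Γ − LΦ)/K − o(1/K).

The coins are independent, so I(Bⁿ;Yⁿ) is at least the sum of these informations over disjoint blocks. Given Bⁿ, the vector (Yⁿ,S_n) is a fixed permutation of (S₀,Xⁿ). Thus
$$H(Y^n)\ge H(S_0,X^n\mid B^n)-\ln K+I(B^n;Y^n).$$
Combining this with (b), (1) and (9) gives, for each fixed L,
$$C_d\ge\ln\frac K2+\frac{f_0\ln2-\Phi-6\Gamma/L-o(1)}{K}.$$
By (6), f₀ ln 2 − Φ = κ_d. Since L is arbitrary, Theorem 2 follows. ∎

## 5. Proof of Theorem 3

Use the colours 0 and 1, and let d ≥ 4. Take a stationary limit of asymptotically optimal strategies, and put D_t = Y_t ⊕ Y_{t−1}. For binary words w and u, possibly empty, define:

- [w], the probability that the sequence D up to time t ends with w;
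- ⟨w⟩ = [w0] − [w1];
- (w|u), the probability that D up to time t ends with w, that S_t = Y_t, and that X_{t+j} ⊕ Y_t = u_j for 1 ≤ j ≤ |u|;
- σ(w|u) = (w|10u), which is nonnegative.

We omit the bar when u is empty. Below, x is a bit and x̄ = 1−x.

### 5.1 Basic relations

$$(w0)-(w1)=\langle w\rangle,\tag{R1}$$
$$(w0)+(w00)+(w10)=2[w00]+\langle w1\rangle,\tag{R2}$$
$$(w|0u)=(w0|u),\tag{R3}$$
$$\sigma(wx|u)=2(wx11|u)-(w\bar x10|u)\qquad(d\ge|u|+3),\tag{R4}$$
$$(wx|110)=2(wx01|1)-\sigma(w\bar x1).\tag{R5}$$

Relation (R1) holds because two different balls give a uniform output. Equation (2), with a equal to the preceding output, reads 2[w00] = (w0)+(w00)+(w11). With (R1), this gives (R2). The two sides of (R3) describe the same event.

For (R4) and (R5), let w end at time t−1 and put c = Y_{t−1} ⊕ x. Let E be the event that, in addition, Y_t = c, S_t ≠ X_{t+1}, and the inputs from time t+2 on, added to c, begin with a word v. Assume d ≥ |v|+2.

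The part of E with S_t = c has probability (wx|1v). By swapping at time t, the other part has probability (wx̄1|v). Also, E is independent of B_{t+1}. If v = 0u, the half of E with Y_{t+1} ≠ c has probability (wx11|u). If v = 10, the half with Y_{t+1} = c has probability (wx01|1). This proves both relations.

Take u empty in (R4), for both values of x, and use (R1). Solving the two equations gives
$$3(wx10)=4\langle wx1\rangle+2\langle w\bar x1\rangle+2\sigma(wx)+\sigma(w\bar x).\tag{10}$$
Summing (R4) over x, with w empty, gives
$$\sigma(|u)=2(11|u)-(10|u).\tag{11}$$

### 5.2 Three identities

Define the following functions of the output law:
$$\begin{aligned}
G(wx)={}&4\langle wx1\rangle+2\langle w\bar x1\rangle+8\langle w\bar x11\rangle+4\langle w\bar x01\rangle+\langle wx11\rangle+2\langle wx01\rangle-6[wx100],\\
U={}&2\langle1111\rangle+4\langle1101\rangle-\langle0101\rangle-2\langle0111\rangle-12[11100]+6[01000],\\
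V={}&3[100]-6[110]+3\langle101\rangle+8\langle1101\rangle+4\langle1111\rangle-4\langle1001\rangle-2\langle1011\rangle.
\end{aligned}$$
The first identity below holds for d ≥ 4, and the other two for d ≥ 6:
$$\begin{aligned}
-G(wx)={}&2\sigma(wx)+\sigma(w\bar x)-3\sigma(w\bar x|0)+4\sigma(w\bar x1)+2\sigma(w\bar x0)+2\sigma(wx1)+\sigma(wx0),\\
-U={}&3\sigma(1|0)+3\sigma(1|00)+4\sigma(111)+2\sigma(110)-2\sigma(010)-\sigma(011),\\
-V={}&\tfrac32\sigma(|110)+3\sigma(|0)+3\sigma(11)+2\sigma(101)+\tfrac12\sigma(111)+4\sigma(110)-2\sigma(100).
\end{aligned}$$

*Proof for G.* Apply (R2) to the word wx1. Substitute (wx100) = 2(wx̄110) − σ(wx̄|0), which follows from (R3) and (R4). Then apply (10) to (wx10), (wx̄110) and (wx110).

*Proof for U.* Take twice (R2) for 111, minus (R2) for 010. By (R3) and (R4),
$$\sigma(1|0)+\sigma(1|00)+2(11110)-(01010)=4[11100]+2\langle1111\rangle-2[01000]-\langle0101\rangle.$$
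Apply (10) to (11110) and (01010).

*Proof for V.* Take twice (R2) for 11, minus (R2) for 10. Use (11) and 2(1110) − (1010) = σ(11) + 2⟨111⟩ to obtain
$$\sigma(|0)+\sigma(|00)+\sigma(11)=4[1100]-2[1000]-\langle101\rangle.\tag{12}$$
By (11) and (R5),
$$\sigma(|110)=4(1101|1)-2(1001|1)-2\sigma(101)+\sigma(111).$$
By (R1) and (R3), (v1|1) = (v0) − ⟨v⟩ − (v10). Therefore
$$\tfrac12\sigma(|110)+\sigma(101)-\tfrac12\sigma(111)=\sigma(|00)-2\langle110\rangle+\langle100\rangle-2(11010)+(10010).$$
Apply (10) to the last two terms, and eliminate σ(|00) using (12). ∎

### 5.3 Two constraints on the output

Put
$$Q_4=\tfrac13\big(6G(1)+2G(10)-G(11)\big),\qquad Q_7=8G(1)-3G(0)+2G(10)-3U+3V.$$
We claim that Q₄ ≤ 0 for d ≥ 4, and Q₇ ≤ 0 for d ≥ 7.

Expand the identities in terms of σ(w|0) and σ(w|1) with |w| = 3. For −Q₇, discard the positive multiple of σ(|110) and use −9σ(1|00) ≥ −9σ(1|0). The resulting coefficients are:

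| w | 000 | 100 | 010 | 110 | 001 | 101 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| −Q₄, u = 0 | 0 | 0 | 0 | 1 | 12 | 12 | 6 | 8 |
| −Q₄, u = 1 | 6 | 6 | 5 | 6 | 12 | 12 | 8 | 10 |
| −Q₇, u = 0 | 0 | −4 | −1 | 3 | 39 | 49 | 25 | 19.5 |
| −Q₇, u = 1 | 15 | 11 | 14 | 18 | 39 | 49 | 31 | 25.5 |

This proves Q₄ ≤ 0.

For d ≥ 7, equation (11) with u = 0100 and u = 100 gives σ(100|0) ≤ 2σ(110|0) and σ(10|0) ≤ 2σ(11|0). Hence
$$-4\sigma(100|0)-\sigma(010|0)+3\sigma(110|0)\ge-5\sigma(10|0)\ge-10\sigma(11|0).$$
The coefficients 25 and 19.5 absorb this term, so Q₇ ≤ 0.

### 5.4 The certificates

Using [v] = [0v]+[1v], write Q_d = Σ_{|v|=5} c_d(v)[v] for d = 4, 7. The table lists the coefficients c_d and positive vectors r_d.

| w | c₄(w0) | c₄(w1) | r₄(w) | c₇(w0) | c₇(w1) | r₇(w) |
|---|---|---|---|---|---|---|
| 0000 | 0 | 0 | 1 | 0 | 0 | 1 |
| 1000 | 0 | 0 | 1 | 0 | 0 | 1 |
| 0100 | 0 | 0 | 1 | −18 | 0 | 1.05211 |
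| 1100 | 0 | 0 | 1 | 0 | 0 | 1.00202 |
| 0010 | 0 | 0 | 1.00917 | 27 | 0 | 0.96959 |
| 1010 | −4 | 0 | 1.04591 | 15 | 0 | 1.00075 |
| 0110 | −12 | 0 | 1.12372 | −39 | 0 | 1.11798 |
| 1110 | −10 | 0 | 1.10300 | −3 | 0 | 1.01259 |
| 0001 | 12 | −12 | 0.98151 | 30 | −30 | 0.98083 |
| 1001 | 12 | −12 | 0.98151 | 22 | −22 | 0.98685 |
| 0101 | 10 | −10 | 1.00884 | 28 | −28 | 1.00139 |
| 1101 | 12 | −12 | 1.00336 | 45 | −45 | 0.99015 |
| 0011 | 24 | −24 | 1.02809 | 69 | −87 | 1.06761 |
| 1011 | 22 | −22 | 1.03023 | 65 | −83 | 1.06888 |
| 0111 | 10 | −10 | 1.04079 | 2 | −20 | 1.04905 |
| 1111 | 15 | −15 | 1.02614 | 18 | −36 | 1.03206 |

Set (η₄,ρ₄) = (1/75, 1.4908) and (η₇,ρ₇) = (1/250, 1.49045). Let w′ be w without its first bit. Substitution shows that every row satisfies
$$e^{-\eta_dc_d(w0)}\,r_d(w'0)+\tfrac12e^{-\eta_dc_d(w1)}\,r_d(w'1)\le\rho_d\,r_d(w).\tag{13}$$
Each margin exceeds 2·10⁻⁵, so six decimal places suffice to check it. For example, for d = 7 and w = 0011 the two sides round to 1.591187 and 1.591219.

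Iterating (13) gives
$$\sum_{y^n}\ \prod_{t=6}^n2^{-D_t}\,e^{-\eta_dc_d(D_{t-4}\cdots D_t)}=O(\rho_d^{\,n}).$$
By (3) and Gibbs' inequality,
$$J_n\le n\log\rho_d+\eta_d(\log e)\sum_{t=6}^n\mathbb E\,c_d(D_{t-4}\cdots D_t)+O(1).$$
Divide by n and pass to the stationary limit:
$$C_d(2)\le\log\rho_d+\eta_d(\log e)\,Q_d\le\log\rho_d.$$
Finally, log 1.4908 < 0.5761 and log 1.49045 < 0.57575. ∎

## References

1. H. Permuter, P. Cuff, B. Van Roy and T. Weissman, "Capacity of the trapdoor channel with feedback," *IEEE Trans. Inf. Theory* 54(7), 2008.
2. B. Huleihel, O. Sabag, H. H. Permuter and V. Kostina, "Capacity of finite-state channels with delayed feedback," *IEEE Trans. Inf. Theory* 70(1), 2024; arXiv:2303.18008.
3. K. Kobayashi, H. Morita and M. Hoshi, "Some considerations on the trapdoor channel," *3rd Asian-European Workshop on Information Theory*, 2003. The bound is quoted here from [2, 4].
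4. B. Huleihel, O. Sabag, H. H. Permuter, N. Kashyap and S. Shamai, "Computable upper bounds on the capacity of finite-state channels," *IEEE Trans. Inf. Theory* 67(9), 2021.
5. J. Chen and Y. Sakai, "The asymptotic capacity of the grabbag channel with and without feedback," arXiv:2611.24700, 2026.
6. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
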